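\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\scont}{\mathrm{sc}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\ol}{\overline}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The Ishii--Pastur Theorem for Infinite Measures]{A Short Proof of the Ishii--Pastur Theorem in the Infinite Measure Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Ishii--Pastur theorem of Boshernitzan, Damanik, Fillman, and Luki\'c for ergodic Schr\"odinger operators over an infinite measure space. A single Herglotz function bounds the Green function at all sites, and a Wronskian identity passes this bound to the transfer matrices. No half-line operators, changes of boundary condition, or eigenfunction expansions are needed. We also give brief proofs of their theorems on almost sure spectra and on divergent Birkhoff averages.
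\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the operators
\begin{equation}\label{eq:H}
(H_\omega u)_n = u_{n-1} + u_{n+1} + f(T^n\omega) u_n
\end{equation}
on $\ell^2(\Z)$. Here $\omega$ ranges over a $\sigma$-finite measure space $(\Omega,\mathcal B,\mu)$ with $0<\mu(\Omega)\le\infty$, the map $T$ is ergodic, and $f\colon\Omega\to\R$ is bounded and measurable.

When $\mu$ is an invariant probability measure, a theorem of Ishii and Pastur \cite{I,P} excludes absolutely continuous spectrum where the Lyapunov exponent is positive; see \cite{AW,LS} for other proofs and \cite{WZZ} for a recent refinement. The theory for infinite measures was set up by Boshernitzan, Damanik, Fillman, and Luki\'c \cite{BDFL} and has since been applied to non-primitive substitutions \cite{EG}. In this setting the limit defining the Lyapunov exponent may not exist, but there are upper exponents $\ol L^\pm(E)$ at $\pm\infty$. The paper \cite{BDFL} culminates in the following bound on the almost sure absolutely continuous spectrum, which we regard as its main theorem:
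\begin{equation}\label{eq:IP}
\Sigma_\ac \subset \ol{\mathcal Z}^{\,\ess}, \qquad
\mathcal Z = \{E\in\R : \ol L^+(E)=0 \text{ or } \ol L^-(E)=0\}.
\end{equation}
The essential closure $\ol{\mathcal Z}^{\,\ess}$ consists of the points all of whose neighborhoods meet $\mathcal Z$ in a set of positive Lebesgue measure.

The proof in \cite{BDFL}, which is the simplest earlier one known to us, quotes an estimate of Last and Simon \cite[Theorem~3.10]{LS}. Written out in full, that route has four stages. One reduces the problem to two half-lines. On each of them one shows that the Dirichlet and Neumann spectral measures have equivalent absolutely continuous parts. One then uses the eigenfunction expansions for both boundary conditions to compute $L^2$ norms of the entries of the transfer matrices. Finally, one integrates against the minimum of the two measures and sums over scales.

We work instead with one column of the resolvent of $H_\omega$ itself. Apart from the spectral theorem, we need two textbook facts (see, e.g., \cite[Appendix~B]{T}), both of which already enter the usual proof of the second stage above. Call a function \emph{Herglotz} if it is analytic on the upper half-plane $\C_+$ and takes values in $\C_+$.
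\begin{enumerate}[(i)]
\item A Herglotz function $F$ has a finite limit $F(E+i0)=\lim_{\epsilon\downarrow0}F(E+i\epsilon)$ for Lebesgue almost every $E\in\R$.
\item If $F(z)=\int(x-z)^{-1}\,d\rho(x)$ for a finite positive measure $\rho$, then the absolutely continuous part of $\rho$ is $\pi^{-1}\Im F(E+i0)\,dE$.
\end{enumerate}
Applying (i) to a sum of square roots shows that $u=(H_\omega-E-i0)^{-1}\delta_0$ is polynomially bounded for almost every $E$. If $\Im u_0>0$, then $u$ and $\ol u$ are independent solutions on at least one side of the origin, so the upper exponent on that side is zero. In view of (ii), this gives \eqref{eq:IP}. Our growth bound is cruder than that of \cite{LS}, but Lyapunov exponents do not see the difference.

Both devices have a history. Fractional powers of Herglotz functions appear in the classical proof of the Kolmogorov--Smirnov theorem on conjugate functions \cite{Du}; compare also the fractional moment bounds of \cite{AM}. Pairing a non-real solution with its conjugate is familiar from Deift--Simon \cite{DS}, and the Wronskian identity is the conservation of current, as used for example in \cite{AW}. What we offer is their combination into a direct proof of \eqref{eq:IP}.

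Our standing assumptions are that $T$ is \emph{invertible} (a bijection, measurable in both directions), \emph{non-singular} ($T$ and $T^{-1}$ preserve null sets), and \emph{ergodic} (each invariant measurable set is null or has null complement). We call $T$ \emph{conservative} if every measurable set with pairwise disjoint iterates is null. This is assumed in \cite{BDFL}, but it is not needed for \eqref{eq:IP}. The phrase ``a.e.\ $E$'' always refers to Lebesgue measure.

We take up the topics in the same order as \cite{BDFL}. Section~\ref{sec:birk}, which is independent of the proof of \eqref{eq:IP}, treats the divergence of Birkhoff averages. Section~\ref{sec:const} shows that the objects in \eqref{eq:IP} are well defined, and Section~\ref{sec:IP} proves \eqref{eq:IP}. Section~\ref{sec:more} contains two complements; in particular, ``or'' may be replaced by ``and'' when $T$ is conservative. No result of \cite{BDFL} or \cite{LS} is used.

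\section{Oscillation of Birkhoff Averages}\label{sec:birk}

Write $M_n h=\frac1n\sum_{k=0}^{n-1}h\circ T^k$. The following is \cite[Theorem~2.1]{BDFL}; see \cite{DE,LM} for related examples.

\begin{theorem}\label{t:birk}
Suppose that $\mu(\Omega)=\infty$ and that $T$ preserves $\mu$. Then there are a measurable $h\colon\Omega\to\{0,1\}$ and positive integers $n_1<n_2<\cdots$ such that $M_{n_{2k}}h\to1$ and $M_{n_{2k+1}}h\to0$ almost everywhere.
\end{theorem}

As in \cite{BDFL}, the function will alternate between $0$ and $1$ on a sequence of sets of finite measure. We choose them by the gliding hump method of summability theory, which requires no pointwise ergodic theorem.

\begin{proof}
Fix a bounded measurable $w>0$ with $\int w\,d\mu=1$; then $w\in L^2(\mu)$. Define probability measures by $\nu_n(B)=\int (M_n\chi_B)\,w\,d\mu$. By von Neumann's mean ergodic theorem, $M_n$ converges strongly in $L^2(\mu)$ to the projection onto the invariant functions. These are constant, and hence zero because $\mu(\Omega)=\infty$. Thus $\nu_n(B)\to0$ whenever $\mu(B)<\infty$.

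We can therefore find $n_1<n_2<\cdots$ and disjoint sets $D_k$ of finite $\mu$-measure with $\nu_{n_k}(D_k)>1-2^{-k}$. Indeed, take $n_k$ so large that $\nu_{n_k}(D_1\cup\dots\cup D_{k-1})<2^{-k}$, and exhaust the complement of this union by sets of finite measure to obtain $D_k$. Let $h$ be the indicator function of $\bigcup_k D_{2k}$, and let $c_k$ be its value on $D_k$. Since $|h-c_k|\le\chi_{\Omega\setminus D_k}$,
\[
\int\sum_{k\ge1}|M_{n_k}h-c_k|\,w\,d\mu\le\sum_{k\ge1}\nu_{n_k}(\Omega\setminus D_k)\le1.
\]
Hence $M_{n_k}h-c_k\to0$ almost everywhere.
\end{proof}

\section{Almost Sure Constancy}\label{sec:const}

This section contains the usual zero-one arguments, which go back to \cite{KS,P}. Let $\rho_\omega$ be the spectral measure of $H_\omega$ and $\delta_0$. By translation, the spectral measure of $H_\omega$ and $\delta_m$ is $\rho_{T^m\omega}$. Since the $\delta_m$ form a basis, an open interval $I$ satisfies
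\begin{equation}\label{eq:crit}
I\cap\sigma_\bullet(H_\omega)=\emptyset
\quad\Longleftrightarrow\quad
\rho^\bullet_{T^m\omega}(I)=0 \text{ for all } m\in\Z,
\end{equation}
where $\bullet$ is $\ac$, $\scont$, $\pp$, or is omitted. The next statement is \cite[Theorems~4.3 and~4.6]{BDFL}. Only its absolutely continuous case is needed later.

\begin{prop}\label{p:const}
For each choice of $\bullet$, there is a compact set $\Sigma_\bullet$ such that $\sigma_\bullet(H_\omega)=\Sigma_\bullet$ for a.e.\ $\omega$.
\end{prop}

\begin{proof}
The condition on the right of \eqref{eq:crit} is $T$-invariant, and a closed set is determined by the open intervals with rational endpoints that it misses. By ergodicity, it remains to see that $\rho_\omega^\bullet(I)$ is measurable in $\omega$.

The $\rho_\omega$ are supported in a fixed compact set, and each of their moments is a polynomial in finitely many $f(T^n\omega)$. So $\int g\,d\rho_\omega$ is measurable for continuous $g$. The functions $a_k(E,\omega)=\Im\int(x-E-i/k)^{-1}d\rho_\omega(x)$ are thus measurable in $\omega$ and continuous in $E$, hence jointly measurable. By (ii), $\rho^\ac_\omega(I)=\pi^{-1}\int_I\limsup_k a_k(E,\omega)\,dE$, which settles the absolutely continuous case.

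By the monotone class theorem, $\int g(E,\omega)\,d\rho_\omega(E)$ is measurable for every bounded jointly measurable $g$. This covers $\rho_\omega(I)$. It also covers $\rho^\pp_\omega(I)$, because $E$ is an atom of $\rho_\omega$ exactly when $\lim_k a_k(E,\omega)/k>0$. Subtraction gives $\rho^\scont_\omega(I)$.
\end{proof}

For $E\in\R$, the transfer matrices $A(E,n,\omega)\in\mathrm{SL}(2,\R)$ are determined by $A(E,0,\omega)=\mathrm{Id}$ and
\begin{equation}\label{eq:A}
A(E,n+1,\omega)=\begin{pmatrix}E-f(T^n\omega)&-1\\1&0\end{pmatrix}A(E,n,\omega),\qquad n\in\Z.
\end{equation}
They satisfy
\begin{equation}\label{eq:cocycle}
A(E,n,T^k\omega)=A(E,n+k,\omega)\,A(E,k,\omega)^{-1}.
\end{equation}
Put
\[
\gamma^\pm(E,\omega)=\limsup_{n\to\pm\infty}\frac1{|n|}\log\|A(E,n,\omega)\|\in[0,\infty).
\]
These functions are jointly measurable, and they are $T$-invariant by \eqref{eq:cocycle}. For each $E$ they therefore have almost sure values, the \emph{upper Lyapunov exponents} $\ol L^\pm(E)$. Integrating $\gamma^\pm$ against a probability measure equivalent to $\mu$ shows that $\ol L^\pm$ are Borel functions. By Fubini's theorem, a.e.\ $\omega$ satisfies
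\begin{equation}\label{eq:fubini}
\gamma^\pm(E,\omega)=\ol L^\pm(E)\quad\text{for a.e.\ }E.
\end{equation}

\section{The Ishii--Pastur Theorem}\label{sec:IP}

We now come to \cite[Theorem~6.7]{BDFL}.

\begin{theorem}\label{t:IP}
With $\mathcal Z$ as in \eqref{eq:IP}, we have $\Sigma_\ac\subset\ol{\mathcal Z}^{\,\ess}$.
\end{theorem}

Fix $\omega$ and write $G_n(z)=\langle\delta_n,(H_\omega-z)^{-1}\delta_0\rangle$. The only estimate in the proof is the following one.

\begin{lemma}\label{l:green}
Let $(n_j)_{j\ge1}$ be a sequence of integers. For a.e.\ $E$, the limits $G_{n_j}(E+i0)$ exist and are $O(j^4)$.
\end{lemma}

\begin{proof}
Let $F_j^\pm(z)=\langle\delta_{n_j}\pm\delta_0,(H_\omega-z)^{-1}(\delta_{n_j}\pm\delta_0)\rangle$. Each of these functions is Herglotz or identically zero, and is bounded by $4/\Im z$. Since the matrix of $H_\omega$ is symmetric, $4G_{n_j}=F_j^+-F_j^-$. Taking square roots in the first quadrant, we obtain a Herglotz function
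\[
\Phi=\sum_{j\ge1}j^{-2}\Big(\sqrt{F_j^+}+\sqrt{F_j^-}\,\Big).
\]
A sum of numbers in the first quadrant is at least as large in modulus as each of its terms. Hence $|F_j^\pm|\le j^4|\Phi|^2$ on $\C_+$. Now apply (i) to $\Phi$ and to each nonzero $F_j^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:IP}]
Apply the lemma to the sequence $0,1,-1,2,-2,\dots$. For a.e.\ $E$, the numbers $u_n=G_n(E+i0)$ exist, are $O(n^4)$ as $|n|\to\infty$, and satisfy
\begin{equation}\label{eq:u}
u_{n+1}+u_{n-1}=(E-f(T^n\omega))\,u_n+\delta_{n,0},
\end{equation}
which is the limit of the same equation for $G_n(z)$. Its coefficients are real, so $\ol u$ satisfies it too. Comparing with \eqref{eq:A}, we find matrices $C_\pm$, independent of $n$, such that
\begin{equation}\label{eq:U}
U_n:=\begin{pmatrix}u_n&\ol{u_n}\\u_{n-1}&\ol{u_{n-1}}\end{pmatrix}
=\begin{cases}A(E,n,\omega)\,C_+,&n\ge1,\\A(E,n,\omega)\,C_-,&n\le0.\end{cases}
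\end{equation}
By \eqref{eq:u} at $n=0$,
\begin{equation}\label{eq:jump}
\det C_+-\det C_-=\det U_1-\det U_0=2i\Im\big((u_1+u_{-1})\ol{u_0}\big)=-2i\Im u_0.
\end{equation}
If $\Im u_0>0$, then one of $C_\pm$ is invertible. For that sign, $A(E,n,\omega)=U_nC_\pm^{-1}=O(n^4)$ as $n\to\pm\infty$, and so $\gamma^\pm(E,\omega)=0$.

By (ii), $\pi^{-1}\Im u_0$ is the density of $\rho^\ac_\omega$. Together with \eqref{eq:fubini}, this shows that $\rho^\ac_\omega(\R\setminus\mathcal Z)=0$ for a.e.\ $\omega$. As $T$ is non-singular, the same holds at every point of almost every orbit. By \eqref{eq:crit}, an open interval that meets $\mathcal Z$ in a Lebesgue null set is therefore disjoint from $\Sigma_\ac$.
\end{proof}

\section{More on the Lyapunov Exponents}\label{sec:more}

Because Lemma~\ref{l:green} allows an arbitrary sequence, recurrence carries the bound from one side of the origin to the other. The idea of estimating transfer matrices along distant copies of a piece of the potential is due to Last and Simon, and the next theorem can also be obtained by their methods; compare \cite[Theorems~1.2 and~1.4]{LS} and \cite{R}.

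\begin{theorem}\label{t:both}
If $T$ is conservative, then
\[
\Sigma_\ac\subset\ol{\{E\in\R:\ol L^+(E)=\ol L^-(E)=0\}}^{\,\ess}.
\]
\end{theorem}

\begin{proof}
Both $T$ and $T^{-1}$ are conservative. By Halmos' recurrence theorem \cite[Section~1.1]{A}, almost every point of a measurable set returns to that set infinitely often in both time directions. For $j,l\ge1$, apply this to the cells of a finite partition of $\Omega$ on which every $f\circ T^i$ with $|i|\le j$ varies by less than $1/l$. It follows that for a.e.\ $\omega$ there are integers $k_j>j$ with
\begin{equation}\label{eq:rec}
\sup_{|E|\le j}\|A(E,-j,T^{k_j}\omega)-A(E,-j,\omega)\|\le1,\qquad j\ge1.
\end{equation}

Fix such an $\omega$ and keep the notation of the previous proof. Lemma~\ref{l:green}, applied to the sequences $k_j$, $k_j-1$, $k_j-j$, and $k_j-j-1$, shows that $U_{k_j}$ and $U_{k_j-j}$ are $O(j^4)$ for a.e.\ $E$. Suppose that $C_+$ is invertible, so that $\gamma^+(E,\omega)=0$. Since $\det U_{k_j}=\det C_+$, equations \eqref{eq:cocycle} and \eqref{eq:U} give
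\[
A(E,-j,T^{k_j}\omega)=U_{k_j-j}\,U_{k_j}^{-1}=O(j^8).
\]
By \eqref{eq:rec}, $\gamma^-(E,\omega)=0$ as well. If $C_-$ is invertible, argue in the same way with return times $k_j<-j$ and the matrices $A(E,j,T^{k_j}\omega)=U_{k_j+j}U_{k_j}^{-1}$.

By \eqref{eq:jump}, both exponents thus vanish for a.e.\ $E$ with $\Im u_0>0$. The last paragraph of the previous proof now applies with the smaller set in place of $\mathcal Z$.
\end{proof}

Finally, the upper limits in these theorems need not be limits. This is shown in \cite[Proposition~6.4]{BDFL} with the avalanche principle, but the triangle inequality is enough.

\begin{prop}
In the setting of Theorem~\ref{t:birk}, let $f=3h$. For every $E\in\R\setminus(-2,5)$ and a.e.\ $\omega$,
\[
\liminf_{n\to\infty}\frac1n\log\|A(E,n,\omega)\|<\ol L^+(E).
\]
\end{prop}

\begin{proof}
The numbers $x_n=|E-f(T^n\omega)|$ take two values, $a$ and $a+3$, with $a\ge2$. Let $v$ solve $H_\omega v=Ev$ with $v_0=1$ and $v_{-1}=0$. By induction, $|v_{n+1}|\ge(x_n-1)|v_n|\ge|v_n|$ for $n\ge0$. Hence
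\[
\prod_{k=0}^{n-1}(x_k-1)\le\|A(E,n,\omega)\|\le\prod_{k=0}^{n-1}(x_k+1).
\]
By Theorem~\ref{t:birk}, for a.e.\ $\omega$ each of the two values has frequency tending to $1$ along a subsequence. So the lower limit is at most $\log(a+1)$, whereas $\ol L^+(E)\ge\log(a+2)$.
\end{proof}

Our argument passes only from absolutely continuous spectrum to bounds on solutions. It does not address the question, raised at the end of \cite{BDFL}, of a converse in the spirit of Kotani theory.

\end{document}
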